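\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dA}{\mathbb A}
\newcommand{\dB}{\mathbb B}
\newcommand{\dC}{\mathbb C}
\newcommand{\dF}{\mathbb F}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rH}{\mathrm H}
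\newcommand{\rI}{\mathrm I}
\newcommand{\rJ}{\mathrm J}
\newcommand{\rL}{\mathrm L}
\newcommand{\rT}{\mathrm T}
\newcommand{\rV}{\mathrm V}
\newcommand{\rW}{\mathrm W}
\newcommand{\sfM}{\mathsf M}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Twisted triple product Selmer groups]{A short proof of Liu's theorems on twisted triple product Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic curve $E$ over $\dQ$ and an elliptic curve $A$ over a real quadratic field give rise to an eight-dimensional $p$-adic Galois representation, their twisted triple product. Yifeng Liu proved, under mild conditions and for almost all $p$, that its Bloch--Kato Selmer group vanishes when the central $L$-value does not, and is a line when the Hirzebruch--Zagier class is non-zero. We give a short proof of both theorems. It keeps Liu's cycles, but uses no Ihara lemma, no multiplicity one modulo $p$, no oriented orders, no displays, no test vectors at bad primes, and no assumption on $A[p]$.
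\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ and $A$ be elliptic curves, defined over $\dQ$ and over a real quadratic field $F$ respectively. In \cite{Liu16}, Liu established the analogue, for the tensor product of the motive of $E$ with the Asai motive of $A$, of Kolyvagin's theorems in ranks $0$ and $1$. He compared Hirzebruch--Zagier cycles with automorphic periods by means of exact congruence formulae. The point of this article is that the theorems need only one divisibility from each formula, and only up to a constant, and that this much can be proved directly. No result of \cite{Liu16} is used.

\subsection{Main results}\label{ss:main}

Write $N$ for the conductor of $E$ and $M$ for the norm of the conductor of $A$. Both curves are modular \cite{BCDT,FLS}; let $\sigma$ and $\pi$ be their automorphic representations. For a prime $p$, let $\rV_E$ and $\rV_A$ be the rational $p$-adic Tate modules, and put
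\[\rW=(\As\rV_A)(-1),\qquad \rV=\rV_E\otimes\rW,\]
where $\As$ is tensor induction from $F$ to $\dQ$. Then $\rW$ is self-dual and $\rV\simeq\rV^\vee(1)$. The representation $\rV$ is the $p$-adic realization of a motive $\sfM_{E,A}$ with $L(s,\sfM_{E,A})=L(s+1/2,\sigma\times\pi)$.

\begin{assumption}[Group \textbf{E}]\leavevmode
\begin{description}
\item[(E1)] The curves $E$ and $A$ are without complex multiplication over $\dQ^\ac$.
\item[(E2)] $\gcd(N,M\disc F)=1$.
\item[(E3)] The part $N^-$ of $N$ supported at the primes inert in $F$ is square-free.
\end{description}
\end{assumption}

\begin{definition}[Group \textbf{P}]
A prime $p$ is \emph{good} if
\begin{description}
\item[(P1)] $p\geq5$ and $p\nmid NM\disc F$;
\item[(P2)] the Galois action on $E[p]$ has image $\GL_2(\dF_p)$;
\item[(P3)] for some $v\mid N$, the inertia group at $v$ does not act on $E[p]$ by scalars.
\end{description}
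\end{definition}

Under (E1), all but finitely many primes are good (Lemma \ref{le:good}).

\begin{theorem}\label{th:even}
Assume (E1) and (E2). If $L(0,\sfM_{E,A})\neq0$, then $\rH^1_f(\dQ,\rV)=0$ for every good prime $p$.
\end{theorem}

Now assume (E1)--(E3), and that $N^-$ has an even number of prime factors; the pair $(E,A)$ is then said to be \emph{of odd type}. Put $N^+=N/N^-$. Let $D$ be the quaternion algebra of discriminant $N^-$, and $O_D$ a maximal order containing $O_F$. Let $Y_0$ be the compactified Shimura curve of $D$, and $X_0$ the minimally resolved Baily--Borel compactification of the Hilbert modular surface of $F$, both of level $\Gamma_0(N^+M)$. Restricting multiplication from $O_D$ to $O_F$ defines a morphism $Y_0\to X_0$, whose graph $\Delta$ is the \emph{Hirzebruch--Zagier cycle}. Applying to $\Delta$ a Hecke projector for $(\sigma,\pi)$ and then the \'etale Abel--Jacobi map, one obtains
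\[{}^p\Delta_{E,A}\in\rH^1\bigl(\dQ,\rH^1_\sigma(Y_0)\otimes\rH^2_\pi(X_0)\bigr).\]
The two factors are the isotypic parts of the geometric cuspidal cohomology with coefficients $\dQ_p(1)$.

\begin{theorem}\label{th:odd}
Let $(E,A)$ be of odd type and let $p$ be good. If ${}^p\Delta_{E,A}\neq0$, then $\rH^1_f(\dQ,\rV)$ has dimension $1$.
\end{theorem}

\begin{remark}
These are Theorems 1.3 and 1.5 of \cite{Liu16}, with slightly weaker hypotheses. Theorem \ref{th:even} does not require (E3), and (P1)--(P3) follow from the conditions imposed on $p$ in \cite[\S5.3]{Liu16}. Under (E3), Prasad's computation of the root number \cite{Pra92} shows that the hypothesis of Theorem \ref{th:even} forces $N^-$ to have an odd number of prime factors. We will not need this fact.
\end{remark}

\subsection{Relation with earlier work}

The method of changing the quaternion algebra at auxiliary primes is due to Bertolini and Darmon \cite{BD05}, and was axiomatized by Howard \cite{How06}. Its application to Hirzebruch--Zagier cycles is Liu's, as is the idea of computing their localizations against supersingular curves, whose intersection matrix is taken from Tian and Xiao \cite{TX19}. We follow this plan. Later articles extend it to other motives \cite{Liu19,LT20,Wan20,LTXZZ}; we know of no second proof of the two theorems above.

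Table \ref{ta:compare} lists what is removed from the original argument. Lemma \ref{le:blr} is the argument of Boston, Lenstra and Ribet \cite{BLR91} with coefficients $\dZ/p^n$. For Heegner points, the use of a weak form of level raising with bounded errors appears in Nekov\'a\v{r}'s work \cite{Nek12}.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.48\textwidth}|p{0.44\textwidth}}
\hline
In \cite{Liu16} & Here\\ \hline\hline
Canonical parametrizations by oriented orders and bimodules & One lemma on equivariant maps (Lemma \ref{le:rigid})\\ \hline
Transversality, proved with displays & Not needed\\ \hline
Level raising from \cite{BD05}, with Ihara's lemma and multiplicity one modulo $p$ & The Eichler--Shimura relation and a Gysin sequence\\ \hline
Test vectors at bad primes & Not needed, as the level is arbitrary\\ \hline
Residual image of $A$, reducibility depth, and four further lemmas when $\rW$ is reducible & One lemma in characteristic $0$ (Lemma \ref{le:detect})\\ \hline
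\end{tabular}
\medskip
\caption{Comparison}\label{ta:compare}
\end{table}

Apart from general facts on \'etale cohomology, Galois cohomology and elliptic curves, we quote the following: the descriptions of three supersingular loci (\S\ref{ss:schemes}), the cohomology of Hilbert modular surfaces (\S\ref{ss:tate}), two facts from $p$-adic Hodge theory (Lemmas \ref{le:local} and \ref{le:conditions}), and Jacquet's conjecture on trilinear periods (\S\ref{ss:even}). Each of these is also an input to the original proof.

\subsection{Strategy of proof}

Both theorems rest on one statement, Proposition \ref{pr:key}. If the Selmer group contains a class $s\neq0$, then a single non-zero constant annihilates the periods of all eigenforms modulo $p^n$, for all $n$, on all the definite quaternion algebras whose auxiliary ramified primes do not see $s$ modulo $p^n$. To prove it, we choose a prime $\ell$ that does see $s$, and pass to the Shimura curve ramified also at $\ell$. Its Hirzebruch--Zagier class is almost unramified at $\ell$ by global duality, and its ramification controls the period.

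A non-zero $L$-value gives a non-zero period in $\dZ$, and Theorem \ref{th:even} follows. A non-zero class ${}^p\Delta_{E,A}$ gives periods of bounded valuation at the cost of one auxiliary prime. This imposes one linear condition on $s$, and Theorem \ref{th:odd} follows.

The geometry is in \S\ref{s2}, the classes are constructed in \S\ref{s3}, and they are compared with periods in \S\ref{s4}. We conclude in \S\ref{s5}.

\subsection{Notation and conventions}

\begin{itemize}
\item We assume (E1) and (E2), and fix a good prime $p$, except in \S\ref{ss:good}.
\item $\Gamma=\Gal(\dQ^\ac/\dQ)$, and $\theta$ generates $\Gal(F/\dQ)$. Frobenius elements are arithmetic, and $\rI_v$ is an inertia group. The representation $\dQ_p(1)$ has weight $-2$ and Hodge--Tate weight $1$.
\item $\rH^1_f(\dQ,\rV)$ consists of the classes that are crystalline at $p$ and unramified at the other primes. For a lattice, $\rH^1_f$ is the inverse image of its rational counterpart.
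\item $\dA$ and $\dA_F$ are the rings of \emph{finite} ad\`eles. A subscript $\ell$ denotes the component at $\ell$, and a superscript $\ell$ the component away from $\ell$.
\item $\rT_E$ is the Tate module of $E$, and $a_r$ its trace of Frobenius at a prime $r\nmid pN$.
\item The letter $\ell$ denotes a prime \emph{inert in $F$} and outside a finite set, specified in \S\S\ref{ss:forms}, \ref{ss:tate} and \ref{ss:classes}. The letter $d$ denotes a square-free product of such primes, possibly $1$.
\item $b_\ell$ is the trace of Frobenius of $A$ at $\ell O_F$. By the definition of tensor induction, a Frobenius element at $\ell$ has on $\rW$ the characteristic polynomial
\begin{equation}\label{eq:charpoly}
(x^2-1)(x^2-\ell^{-1}b_\ell x+1).
\end{equation}
\end{itemize}

\section{Geometry of Hirzebruch--Zagier morphisms}\label{s2}

In \S\ref{ss:forms} we define periods and prove a rigidity lemma. In \S\ref{ss:schemes} we recall three classical uniformizations. In \S\ref{ss:pullback} the lemma shows that they are automatically compatible.

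\subsection{Rational forms and periods}\label{ss:forms}

Fix a \emph{level datum}: a positive multiple $m$ of $NM\disc F$ prime to $p$, and for each prime $v\mid m$ a quaternion $\dQ_v$-subalgebra $\dB_v\subset\Mat_2(F_v)$. We require $\ell\nmid6pm$. Put $G=\GL_2(\dA_F)$, and let $K\subset G$ be the principal congruence subgroup of level $m$.

Let $\dB(d)\subset\Mat_2(\dA_F)$ be the $\dA$-subalgebra whose component is $\dB_v$ at $v\mid m$, is $\Mat_2(\dQ_v)$ at $v\nmid md$, and at $\ell\mid d$ is the division algebra
\[\left\{\begin{pmatrix}x&y\\ \ell y^\theta&x^\theta\end{pmatrix}:x,y\in F_\ell\right\},\qquad\text{with uniformizer }\Pi=\begin{pmatrix}0&1\\ \ell&0\end{pmatrix}.\]
Put $U(d)=K\cap\dB(d)^\times$. Away from $m$, this is the unit group of a maximal order.

A \emph{form} of $\dB(d)$ is a $\dQ$-subalgebra $B$ with $B\otimes\dA=\dB(d)$. Forms exist, and they are all conjugate by the Hasse principle and the Skolem--Noether theorem. We call $d$ \emph{definite} or \emph{indefinite} according to the type of $B$. Adding a prime to $d$ changes its type.

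Likewise, let $\cS$ be the set of totally definite $F$-forms $Q$ of $\Mat_2(\dA_F)$. The group $G$ acts on it transitively by $Q\cdot y=y^{-1}Qy$, so any choice of $Q$ identifies $\cS$ with the compact space $Q^\times\dA_F^\times\backslash G$. Let $\cF$ be the group of functions $\cS/K\to\dZ$ that lie in the Jacquet--Langlands transfer of $\pi$. Since $\pi$ has rational Hecke eigenvalues, $\cF$ is free of rank
\[w=\dim(\pi^\infty)^K\geq1.\]
Put $\cF_p=\cF\otimes\dZ_p$.

Let $d$ be definite and let $B$ be a form of $\dB(d)$. Then $FB\in\cS$, and we have a map
\[\iota\colon\cT(d)=B^\times\backslash\dB(d)^\times/U(d)\longrightarrow\cS/K,\qquad\beta\mapsto(FB)\cdot\beta.\]
The choice of $B$ is immaterial: if $B$ is replaced by $y^{-1}By$, then $\beta\mapsto y^{-1}\beta$ respects both $\iota$ and right translations. The finite groups $B^\times\cap\beta U(d)\beta^{-1}$ are trivial, as $m\geq3$. Hence the transpose of the Hecke operator $T_r$ on $\cT(d)$ is $T_r$ up to a central translation.

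\begin{definition}
An \emph{eigenform modulo $p^n$} on $\cT(d)$ is an $\dA^\times$-invariant function $g\colon\cT(d)\to\dZ/p^n$ such that $T_rg=a_rg$ for all primes $r\nmid pmd$. Its \emph{periods} are the elements
\[\cP(g,f)=\sum_{t\in\cT(d)}g(t)f(\iota t)\in\dZ/p^n,\qquad f\in\cF_p.\]
\end{definition}

We do not require $g$ to be non-zero modulo $p$.

\begin{lem}[Rigidity]\label{le:rigid}
Let $d$ be definite, and write $\dB=\dB(d)$ and $U=U(d)$. Let
\[u\colon B^\times\backslash\dB^\times/U_\ell\longrightarrow\cS/K_\ell\]
be any map commuting with the action of $(\dB^\ell)^\times$. Then $u(\beta)=(FB)\cdot\beta e$ for all $\beta$, where $e=1$ if $\ell\nmid d$, and $e$ is a fixed element of $\{1,\Pi\}$ if $\ell\mid d$.
\end{lem}

\begin{proof}
Let $Q$ represent $u(1)$. Let $R\subset B$ and $R'\subset Q$ be the subrings of elements whose component at $\ell$ lies in $\Mat_2(O_{F,\ell})$.

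If $x\in R^\times$, then $x^\ell$ fixes the double coset of $1$. Thus $x^\ell k\in Q^\times\dA_F^\times$ for some $k\in K_\ell$. The map $y\mapsto y^2/\det y$ sends $Q^\times\dA_F^\times$ into $Q^\times$ and preserves $K_\ell$, so the prime-to-$\ell$ component of
\[\frac{x^2}{\det x}=\frac{\tr x}{\det x}\,x-1\]
lies in $R'^{\ell}$. If $\tr x$ is an $\ell$-adic unit, it follows that $x^\ell\in R'^{\ell}$. Since $\ell\geq5$, every element of $R$ acquires unit trace and determinant after adding a suitable integer. Hence $R^\ell\subset R'^{\ell}$.

In particular $(FB)^\ell=Q^\ell$. By Skolem--Noether, the resulting isomorphism $FB\to Q$ is $x\mapsto y^{-1}xy$ for some $y\in\GL_2(F_\ell)$. It maps $R$ into $R'$, so the lattice $yO_{F,\ell}^2$ is stable under the $O_{F,\ell}$-span of $R$. This span is $\Mat_2(O_{F,\ell})$ if $\ell\nmid d$, and the standard Iwahori order if $\ell\mid d$. Therefore $y\in F_\ell^\times eK_\ell$ with $e$ as stated, which is the formula for $\beta=1$. Both sides are equivariant, and $(\dB^\ell)^\times$ acts transitively on the source by weak approximation.
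\end{proof}

\subsection{Modular schemes and their reductions}\label{ss:schemes}

Let $\cX$ be the Hilbert modular scheme of level $K$ for $\GL_2$ over $F$. It is smooth and quasi-projective over $\dZ[1/m]$. Over $\dZ_{(v)}$, for $v\nmid m$, it is the coarse moduli scheme of pairs $(\cA,\eta)$, where
\begin{itemize}
\item $\cA$ is an abelian surface up to prime-to-$v$ isogeny, with an action of $O_F$ for which $\Lie\cA$ is locally free of rank one;
\item $\eta$ is a $K^v$-orbit of $F$-linear isomorphisms from $(\dA_F^v)^2$ to the prime-to-$v$ rational Tate module of $\cA$.
\end{itemize}
Its completed local rings at geometric points are the deformation rings of $\cA$ with its $O_F$-action. Indeed, $O_F$-linear polarizations lift uniquely to deformations \cite[\S1]{Rap78}, and $\cX$ is the quotient of a fine moduli scheme of polarized pairs by a finite group acting freely \cite[Lemma 2.4.1]{DS23}.

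Let $d$ be indefinite. The commutant of $\dB(d)$ in $\End_\dA(\dA_F^2)$ contains $\dA_F$ and has the same local invariants as $\dB(d)$. Choose a form $D$ of it containing $F$. The order $O_D\subset D$ preserving $\widehat O_F^2$ is maximal away from $m$. The Shimura curve $\cY(d)$ over $\dZ[1/m]$ represents the pairs $(\cA,\eta)$ in which the action of $O_F$ is extended to $O_D$, and $\eta$ is a $U(d)^v$-orbit of $D$-linear isomorphisms. At primes dividing $d$, the condition on $\Lie\cA$ is Drinfeld's. The curve $\cY(d)$ is smooth over $\dZ[1/md]$, and projective unless $D$ is split.

Restricting the action to $O_F$ gives the Hirzebruch--Zagier morphism
\[\zeta\colon\cY(d)\longrightarrow\cX.\]
It is \emph{unramified}, since an endomorphism of an abelian scheme has at most one lift to an infinitesimal deformation. Shrinking the levels away from $\ell$, we obtain two \'etale towers over $\dZ_{(\ell)}$, and $\zeta$ extends to a $(\dB(d)^\ell)^\times$-equivariant morphism between them.

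We use the following descriptions over $\dF_\ell^\ac$.
\begin{description}
\item[(G1)] The supersingular locus of $\cX$ is the union of two divisors $\cX^\bullet$ and $\cX^\circ$. Each $\cX^?$ is a disjoint union of projective lines $C^?_s$, indexed by $s\in Q^\times\backslash G/K$ with $Q\in\cS$, of self-intersection $-2\ell$. The matrix $(C^\bullet_s\cdot C^\circ_{s'})$ is that of the Hecke operator at $\ell O_F$, up to a central translation. See \cite[Theorem 1.1]{TX19} and the case of degree $2$ in the introduction there; also \cite{BG99} and \cite[\S4]{KR99}.
\item[(G2)] If $d$ is indefinite and $\ell\nmid d$, the supersingular points of $\cY(d)$ are indexed by $\cT(d\ell)$. See \cite{Mil79} or \cite[Chapter 6]{RZ96}.
\item[(G3)] If $d$ is definite and $\ell\nmid d$, then $\cY(d\ell)$ is regular and its fibre at $\ell$ is a reduced divisor with normal crossings, all of whose points are supersingular. This fibre is the union of two families $P^\bullet_t$ and $P^\circ_t$, indexed by $t\in\cT(d)$. Each family consists of disjoint projective lines of self-intersection $-(\ell+1)$. The matrix $(P^\bullet_t\cdot P^\circ_{t'})$ is that of $T_\ell$, up to a central translation. This is the \v{C}erednik--Drinfeld theorem \cite[Chapter III]{BC91}.
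\end{description}
Each description holds throughout the tower, equivariantly for the prime-to-$\ell$ ad\`elic group, which preserves the labels $\bullet$ and $\circ$. (The references take the level small enough; the statements descend along the \'etale transition maps.) The square of Frobenius acts on all these points, lines and nodes as the central element $\ell^{\pm1}\in(\dA^\ell)^\times$. They are therefore defined over $\dF_{\ell^h}$, where
\[h=2\cdot\#(\dZ/m)^\times.\]
We assume no compatibility among (G1)--(G3), nor between different primes $\ell$.

\subsection{Pullback of supersingular divisors}\label{ss:pullback}

For $f\in\cF_p$ and $?\in\{\bullet,\circ\}$, put $C^?(f)=\sum_sf(s)C^?_s$. By (G1),
\begin{equation}\label{eq:intersection}
C^\bullet(f)\cdot C^\bullet_s=-2\ell f(s),\qquad C^\bullet(f)\cdot C^\circ_s=b_\ell f(s),
\end{equation}
and the same holds with $\bullet$ and $\circ$ exchanged.

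\begin{proposition}\label{pr:pullback}
Suppose that $\ell\nmid d$.
\begin{enumerate}
\item Let $d$ be indefinite and $?\in\{\bullet,\circ\}$. There are an integer $\nu\geq0$ and $e\in\{1,\Pi\}$ such that, on the fibre of $\cY(d)$ at $\ell$,
\[\zeta^*C^?(f)=\nu\sum_{t\in\cT(d\ell)}f(\iota(te))\,t\qquad\text{for all }f\in\cF_p.\]
\item Let $d$ be definite, and consider the fibre of $\cY(d\ell)$ at $\ell$. After exchanging the names of $\cX^\bullet$ and $\cX^\circ$ if necessary, the divisor class $\zeta^*C^\bullet(f)$ has degree $-2\ell f(\iota t)$ on $P_t^\bullet$ and degree $b_\ell f(\iota t)$ on $P^\circ_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The divisor $\zeta^*\cX^?$ is supported on the supersingular points. In the tower it is invariant under $(\dB(d)^\ell)^\times$, which permutes these points transitively. So they all have the same multiplicity $\nu$. If $\nu=0$ we are done. Otherwise, at every level, each supersingular point maps to exactly one line $C^?_s$. In the limit we get an equivariant map to $\cS/K_\ell$, and Lemma \ref{le:rigid} for $d\ell$ gives the formula.

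(2) The morphism $\zeta$ is unramified and the fibre is supersingular, so each component $P^?_t$ maps onto one of the lines in (G1). An unramified morphism between projective lines is an isomorphism.

Two components meeting at a node cannot both map into $\cX^\bullet$, nor both into $\cX^\circ$: the two-dimensional tangent space at the node would then embed in that of a smooth curve. On the other hand, by transitivity all the $P^\bullet_t$ map into the same family. Call this family $\cX^\bullet$; then the $P^\circ_t$ map into $\cX^\circ$. By Lemma \ref{le:rigid} for $d$, both induced maps $\cT(d)\to\cS/K$ are equal to $\iota$. Now apply \eqref{eq:intersection}.
\end{proof}

\section{Cohomology classes}\label{s3}

After some local preliminaries in \S\ref{ss:prelim}, we consider the classes of supersingular divisors in \S\ref{ss:tate} and those of Hirzebruch--Zagier cycles in \S\ref{ss:classes}. In \S\ref{ss:blr} we produce maps from the cohomology of Shimura curves to $E[p^n]$.

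\subsection{Local Galois cohomology}\label{ss:prelim}

\begin{lem}\label{le:local}\leavevmode
\begin{enumerate}
\item For every prime $v\neq p$, we have $\rH^0(\dQ_v,\rV)=\rH^1(\dQ_v,\rV)=0$.
\item Let $\rT$ be a lattice that is unramified and pure of weight $-1$ at $v\neq p$. Then every cocycle with values in $\rT$ vanishes on $\rI_v$.
\item Let $\rT'$ and $\rT$ be lattices in crystalline representations with Hodge--Tate weights in $[-1,2]$. Then every equivariant map $\rT'\to\rT/p^n$ sends $\rH^1_f(\dQ_p,\rT')$ into the image of $\rH^1_f(\dQ_p,\rT)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The monodromy filtration is pure for elliptic curves, hence for tensor products of their Tate modules \cite[(1.6.9)]{Del80}. So $\rV^{\rI_v}$ has weights at most $-1$, and $\rH^0=0$. Then $\rH^2=0$ by duality, and $\rH^1=0$ by the Euler characteristic formula.

(2) The restriction to $\rI_v$ is a Frobenius-equivariant homomorphism. It factors through $\dZ_p(1)$, which has weight $-2$.

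(3) The interval has length $3\leq p-2$, so Fontaine--Laffaille theory applies; see \cite{FL82}, \cite[\S4]{BK90} and \cite{Bre99}. It gives an exact, fully faithful functor from finitely generated Fontaine--Laffaille modules with weights in this range to Galois modules. The torsion-free objects of its image are exactly the lattices in crystalline representations with these weights. The extensions of the unit object by a module $\mathrm D$ are classified, functorially, by $\mathrm D/(1-\phi_0)\mathrm{Fil}^0\mathrm D$.

Thus the given map comes from a morphism $\mathrm D'\to\mathrm D/p^n$, and it sends a crystalline class to the class of an extension of the unit object by $\mathrm D/p^n$. By the description of extensions, this one lifts to $\mathrm D$.
\end{proof}

\subsection{Tate classes}\label{ss:tate}

Fix a smooth projective surface $X$ over $\dQ$ containing $\cX_\dQ$ as a dense open subset. Discarding finitely many $\ell$, we may assume that $X$ has a smooth projective model over $\dZ_{(\ell)}$ containing $\cX$ as an open subscheme. The Betti numbers of $X$ in degrees $1$ and $3$ vanish \cite[Chapter III]{Fre90}.

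Let $\rH^2_\pi\subset\rH^2(X_{\dQ^\ac},\dQ_p(1))$ be the image of the $\pi$-isotypic part of $\rH^2_c(\cX_{\dQ^\ac},\dQ_p(1))$. By Brylinski--Labesse \cite{BL84} and the semisimplicity theorem of \cite{Nek18},
\[\rH^2_\pi\simeq\rW^{\oplus w}.\]
Let $\rL\subset\rH^2_\pi$ be the lattice of classes that come from $\dZ_p(1)$-coefficients, and put
\[\rT=\rL\otimes\rT_E,\qquad\rT^*=\Hom(\rL,\rT_E).\]
These are lattices in representations isomorphic to $\rV^{\oplus w}$. The Weil pairing identifies $\rT^*$ with $\Hom(\rT,\dZ_p(1))$.

\begin{lem}\label{le:tate}
Let $\delta\neq0$ be the discriminant of the positive definite form $\sum_sf(s)f'(s)$ on $\cF$, and let $\varphi$ be a Frobenius element at $\ell$. The classes of the divisors $C^\bullet(f)$ and $C^\circ(f)$, for $f\in\cF_p$, lie in $\rL^{\varphi^2=1}$. Their span contains $\delta^2(4\ell^2-b_\ell^2)^w\,\rL^{\varphi^2=1}$.
\end{lem}

\begin{proof}
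The divisors have proper support in $\cX$ and depend Hecke-equivariantly on $f$, so their classes lie in $\rL$. They are fixed by $\varphi^2$ because $f$ is invariant under the centre. By \eqref{eq:intersection}, a basis of $\cF$ gives $2w$ classes with Gram determinant $\delta^2(4\ell^2-b_\ell^2)^w$. If this is zero, there is nothing more to prove. Otherwise $\rL^{\varphi^2=1}$ has rank $2w$ by \eqref{eq:charpoly}. The intersection form on it is integral, so the index of the span divides the Gram determinant.
\end{proof}

\subsection{Hirzebruch--Zagier classes}\label{ss:classes}

Let $d$ be indefinite. Let $Y=Y(d)$ be the smooth compactification of $\cY(d)_\dQ$, and put
\[\rJ=\rJ(d)=\rH^1(Y_{\dQ^\ac},\dZ_p(1)).\]
This is the Tate module of the Jacobian of $Y$, which has good reduction away from $md$. For $r\nmid pmd$ it carries the Hecke operator $T_r$ and the central operator $S_r$.

Cusps can occur only for $d=1$. In that case we discard finitely many $\ell$, so that $\zeta\colon Y\to X$ extends to the smooth projective models over $\dZ_{(\ell)}$. The cusps map outside $\cX$, because the abelian surfaces degenerate there. So Proposition \ref{pr:pullback} remains valid on the compactification.

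By Dirichlet's theorem, there is a prime $q\nmid pm$ that lies in $\det U(1)_v$ for all $v\mid m$. Fix one, and require $\ell\neq q$. For every $d$, the correspondence $T_q$ preserves each geometric component of $Y(d)$, so it acts by $q+1$ on geometric $\rH^0$ and $\rH^2$. Let $j\geq1$ annihilate the torsion of $\rH^*(X(\dC),\dZ)$, and put
\[\Theta=j(T_q-q-1),\qquad c_0=j(a_q-q-1)\neq0.\]

By the K\"unneth formula, $\Theta$ annihilates $\rH^4((Y\times X)_{\dQ^\ac},\dZ_p(2))$. Hence $\Theta$ applied to the graph of $\zeta$ has an Abel--Jacobi class in $\rH^1(\dQ,\rH^3((Y\times X)_{\dQ^\ac},\dZ_p(2)))$. Projecting to $\rH^1\otimes\rH^2$ and using the intersection form of $X$, we obtain
\[\kappa=\kappa(d)\in\rH^1(\dQ,\Hom(\rL,\rJ)).\]

Let $k$ be a field containing $\dQ$. A class $x\in\rL$ fixed by the Galois group of $k$ gives, by evaluation, an element $\kappa_x\in\rH^1(k,\rJ)$. Let $\xi$ be the Hochschild--Serre map from the geometrically trivial classes of $\rH^2(Y_k,\dZ_p(1))$ to $\rH^1(k,\rJ)$. If $x$ is the image of $\tilde x\in\rH^2(X_k,\dZ_p(1))$, then
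\begin{equation}\label{eq:evaluation}
\kappa_x=\xi(\Theta\,\zeta^*\tilde x).
\end{equation}
Indeed, the operation $\alpha\mapsto\mathrm{pr}_{Y*}(\alpha\cup\mathrm{pr}_X^*\tilde x)$ is compatible with the Hochschild--Serre spectral sequences. On geometric $\rH^3$ it is evaluation at $x$, and it sends the class of the graph to $\zeta^*\tilde x$ by the projection formula.

We will apply \eqref{eq:evaluation} with $k$ unramified over $\dQ_\ell$. By proper base change, a proper $O_k$-scheme has the same cohomology as its special fibre. So a $\dZ_p$-linear combination $C$ of Cartier divisors on the special fibre has a class in $\rH^2(-,\dZ_p(1))$ of the whole scheme. We write $[C]$ for its restriction to the generic fibre. This construction commutes with pullback and with Hecke operators away from $\ell$.

\begin{lem}\label{le:conditions}
The class $\kappa(d)$ is crystalline at $p$. For every $\Gamma$-homomorphism $\psi\colon\rJ(d)\to E[p^n]$, the class $\psi\kappa(d)\in\rH^1(\dQ,\rT^*/p^n)$ is unramified away from $pmd$, and at $p$ it lies in the image of $\rH^1_f(\dQ_p,\rT^*)$.
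\end{lem}

\begin{proof}
Abel--Jacobi classes on smooth projective varieties over $\dQ_p$ are de Rham, that is, they lie in $\rH^1_g$; see \cite[Theorem 3.1]{Nek00} and \cite[Theorem B]{NN16}. Since $Y$ and $A$ have good reduction at $p$ and $F$ is unramified there, $\Hom(\rL,\rJ)\otimes\dQ_p$ is crystalline. It is pure of weight $-1$, with Hodge--Tate weights in $[-1,2]$. In particular, $1$ is not a crystalline Frobenius eigenvalue of its Tate dual, so $\rH^1_g=\rH^1_f$ by \cite[Corollary 3.8.4]{BK90}. The remaining assertions follow from Lemma \ref{le:local}~(2,~3).
\end{proof}

\subsection{Maps to the torsion of the elliptic curve}\label{ss:blr}

Let $\fa$ be the ideal of the Hecke algebra generated by $p^n$ and by $T_r-a_r$ and $S_r-1$ for all $r\nmid pmd$.

\begin{lem}\label{le:blr}
The $\Gamma$-module $\rJ/\fa\rJ$ embeds in a finite direct sum of copies of $E[p^n]$.
\end{lem}

\begin{proof}
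Let $\rho$ be the representation on $E[p^n]$. By the Eichler--Shimura relation and Chebotarev's theorem, $\rJ/\fa\rJ$ is a module over
\[R=(\dZ/p^n)[\Gamma]\big/\bigl(\gamma^2-\tr\rho(\gamma)\,\gamma+\det\rho(\gamma):\gamma\in\Gamma\bigr).\]
The map $\rho\colon R\to\Mat_2(\dZ/p^n)$ is onto, by (P2) and Nakayama's lemma. We show that its kernel $I$ is zero.

Put $x^*=\tr\rho(x)-x$. On group elements $\gamma^*=\det\rho(\gamma)\,\gamma^{-1}$, so $(xy)^*=y^*x^*$ on all of $R$. On $I$ we have $x^*=-x$. Hence $xy=y^*x$ for $x\in I$ and $y\in R$, and therefore
\[xyz=z^*y^*x=z^*xy=xzy\qquad(x\in I,\ y,z\in R).\]
So the two-sided ideal $\{y:Iy=0\}$ contains all commutators $yz-zy$. It thus maps onto $\Mat_2(\dZ/p^n)$, and contains some $1+x$ with $x\in I$. But $x^2=x^*x=-x^2$, so $x^2=0$ and $1+x$ is a unit. Hence $I=0$.

By Morita equivalence, $\rJ/\fa\rJ$ is the tensor product of $E[p^n]$ with a finite $\dZ/p^n$-module. Such a module embeds in a free one.
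\end{proof}

\section{Hirzebruch--Zagier classes and periods}\label{s4}

In \S\ref{ss:admissible} we choose auxiliary primes whose Frobenius approximates a fixed element of $\Gamma$. This makes all error terms independent of $n$. We then localize $\kappa$ at such primes, in \S\ref{ss:smooth} for smooth reduction and in \S\ref{ss:semistable} for semistable reduction.

\subsection{Admissible elements}\label{ss:admissible}

By Serre's theorem \cite{Ser68}, the image of $\Gamma_F$ in $\GL(\rV_A)$ is open. It follows that $b_\ell\neq\pm2\ell$ for infinitely many $\ell$. Indeed, if $b_\ell=\pm2\ell$, then the Frobenius endomorphism of $A$ modulo $\ell$ is $\pm\ell$. If this held for almost all inert $\ell$, then by Chebotarev's theorem $\gamma^2$ would be a scalar on $\rV_A$ for every $\gamma\notin\Gamma_F$. Applying this to $\gamma$ and $\tau\gamma$, we would find that $\gamma\tau\gamma^{-1}$ and $\tau^{-1}$ have the same projective image for all $\tau\in\Gamma_F$. So the projective image of $\Gamma_F$ would be abelian, which is absurd.

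Fix such a prime $\ell_0$, a Frobenius element $\varphi_0$ at $\ell_0$, and put $b_0=b_{\ell_0}$. By \eqref{eq:charpoly} and Hasse's bound, $\varphi_0$ has four distinct eigenvalues $1,-1,\mu,\mu^{-1}$ on $\rW$, which are algebraic of complex absolute value $1$. Let $\Gamma'\subset\Gamma$ be the subgroup acting trivially on $F$, on $\dQ_p(1)$ and on $\rW$.

\begin{definition}
An element $\gamma\in\varphi_0\Gamma'$ is \emph{admissible}, of sign $\epsilon=\pm1$, if its eigenvalues on $\rV_E$ are $\epsilon$ and $\epsilon\ell_0$.
\end{definition}

Such an element is semisimple on $\rV$, and its fixed space is the line $\rV_E^{\gamma=\epsilon}\otimes\rW^{\gamma=\epsilon}$. This line maps isomorphically onto $\rV/(\gamma-1)\rV$.

\begin{lem}\label{le:detect}
Let $s\colon\Gamma\to\rV$ be a cocycle with non-zero class. Then $s(\gamma)\notin(\gamma-1)\rV$ for some admissible $\gamma$.
\end{lem}

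\begin{proof}
The normal subgroup $\Gamma'$ contains $\rI_v$ for every $v\mid N$, by (E2) and (P1). By (P2) and (P3), its image on $E[p]$ is a non-central normal subgroup of $\SL_2(\dF_p)$, hence all of it. As $p\geq5$, its image on $\rT_E$ is $\SL_2(\dZ_p)$ \cite[IV.3.4, Lemma 3]{Ser68}. In particular, admissible elements of both signs exist.

Let $\Gamma''\subset\Gamma'$ be the kernel of the action on $\rV_E$. Then $\Gamma/\Gamma''$ has a central element acting on $\rV$ by $-1$, so $\rH^1(\Gamma/\Gamma'',\rV)=0$. Hence $s$ restricts to a non-zero $\Gamma$-equivariant homomorphism $\Gamma''\to\rV$. The span of its image is stable under $\SL_2(\dZ_p)\times\{1\}$. It is therefore $\rV_E\otimes\rW'$ for a non-zero subrepresentation $\rW'\subset\rW$.

We claim that $\varphi_0$ has an eigenvalue $\epsilon=\pm1$ on $\rW'$. The derived Lie algebra of the image of $\Gamma_F$ on $\rV_A\oplus\rV_{A^\theta}$ maps onto both factors of $\mathfrak{sl}_2\times\mathfrak{sl}_2$. So it is the whole product or the graph of an automorphism, and under it $\rW$ is irreducible or a sum of irreducible pieces of dimensions $3$ and $1$. If $\dim\rW'\geq3$, the claim is clear. Otherwise $\rW'$ is the only one-dimensional constituent of the self-dual representation $\rW$, so $\Gamma$ acts on it by signs.

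Take an admissible $\gamma$ of this sign $\epsilon$. Then $\rV_E\otimes\rW'$ maps onto $\rV/(\gamma-1)\rV$, so $s(\tau)\notin(\gamma-1)\rV$ for some $\tau\in\Gamma''$. Since $s(\tau\gamma)=s(\tau)+s(\gamma)$, either $\gamma$ or $\tau\gamma$ has the required property.
\end{proof}

Let $\gamma$ be admissible, and suppose that finitely many cocycles with values in $\rT$ or $\rT^*$ are given. We say that $\ell$, with a Frobenius element $\varphi\in\Gamma$, \emph{approximates $\gamma$ modulo $p^n$} if the following hold modulo $p^n$:
\begin{itemize}
\item $\varphi$ and $\gamma$ agree on $\rT_E$ and on $\rL$, and each given cocycle has the same value at both;
\item $\ell\equiv\ell_0$ and $b_\ell\equiv b_0$.
\end{itemize}
Since $b_\ell=\ell\tr(\varphi\mid\rW)$, these conditions, and the inertness of $\ell$, hold whenever $\varphi$ is close enough to $\gamma$. By Chebotarev's theorem there are infinitely many such $\ell$. They satisfy
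\begin{equation}\label{eq:raising}
a_\ell\equiv\epsilon(\ell+1)\pmod{p^n}.
\end{equation}

\subsection{Smooth reduction}\label{ss:smooth}

\begin{proposition}\label{pr:smooth}
Suppose that $d=1$ is indefinite. Let $\psi\colon\rJ(1)\to\rT_E$ be a $\Gamma$-homomorphism with $\psi T_r=a_r\psi$ and $\psi S_r=\psi$ for all $r\nmid pm$. Let $z\colon\Gamma\to\rT^*$ be a cocycle representing $\psi\kappa(1)$, and let $\gamma$ be admissible with $z(\gamma)\notin(\gamma-1)(\rT^*\otimes\dQ_p)$.

Then there is a non-zero $c_1\in\dZ_p$ with the following property. For every $n$ and every $\ell$ approximating $\gamma$ modulo $p^n$ with respect to $z$, some eigenform modulo $p^n$ on $\cT(\ell)$ has a period that divides $c_1$ in $\dZ/p^n$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the sign of $\gamma$. The fixed space of $\gamma$ on $\rT^*\otimes\dQ_p$ consists of the maps between the two $\epsilon$-eigenspaces. So there are $x_0\in\rL$ and a linear form $\lambda\colon\rT_E\to\dZ_p$ such that
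\[\gamma x_0=\epsilon x_0,\qquad\lambda\gamma=\epsilon\lambda,\qquad\lambda(z(\gamma)x_0)\neq0.\]
Put
\[c=h\,(2-\epsilon b_0/\ell_0)\,\lambda(z(\gamma)x_0),\qquad c_1=\delta^2(4\ell_0^2-b_0^2)^w\,c.\]
Both are non-zero.

Let $k/\dQ_\ell$ be the unramified extension of degree $h$. As $h$ is even, $\lambda(\varphi^h-1)\equiv0$ modulo $p^n$. Hence evaluating a cocycle at $\varphi^h$ and applying $\lambda\psi$ defines a homomorphism
\[\Lambda\colon\rH^1(k,\rJ)\longrightarrow\dZ/p^n,\qquad\text{with }\Lambda T_r=a_r\Lambda\text{ and }\Lambda S_r=\Lambda.\]
By \eqref{eq:charpoly}, the class $x=(\varphi^2-\ell^{-1}b_\ell\varphi+1)x_0$ is fixed by $\varphi^2$. It is congruent to $(2-\epsilon b_0/\ell_0)x_0$. The cocycle relation gives, in $\dZ/p^n$,
\[\Lambda(\kappa_x)=\sum_{i=0}^{h-1}\lambda\bigl(\varphi^iz(\varphi)\varphi^{-i}x\bigr)=c.\]
By Lemma \ref{le:tate}, $\delta^2(4\ell^2-b_\ell^2)^wx$ is the class of a divisor $C^\bullet(f')+C^\circ(f'')$. The ideals of $\dZ/p^n$ are totally ordered. So one of the two summands, say $C^?(f)$ with class $y$, is such that $\Lambda(\kappa_y)$ divides $c_1$.

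The supersingular points $t\in\cT(\ell)$ are rational over the residue field of $k$. Define
\[g(t)=\Lambda\xi(\Theta[t]).\]
By the equivariance in (G2), $g$ is invariant under the $S_r$ and satisfies $T_rg=a_rg$, for $r\nmid pm\ell$. The $S_r$ generate the action of $\dA^\times$, so $g$ is an eigenform modulo $p^n$. By \eqref{eq:evaluation} and Proposition \ref{pr:pullback}~(1),
\[\Lambda(\kappa_y)=\Lambda\xi\bigl(\Theta[\zeta^*C^?(f)]\bigr)=\nu\sum_tg(t)f(\iota(te))=\nu\,\cP(g',f),\]
where $g'(t)=g(te^{-1})$ is again an eigenform. Thus $\cP(g',f)$ divides $c_1$.
\end{proof}

The proof needs neither the value of $\nu$ nor any prior knowledge that $g\neq0$. This is why transversality and Ihara's lemma do not appear.

\subsection{Semistable reduction}\label{ss:semistable}

For an admissible $\gamma$ of sign $\epsilon$, put
\[c_2=c_0\,(1-\ell_0^{-h})(\epsilon b_0-2\ell_0)\in\dZ_p\smallsetminus\{0\}.\]

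\begin{proposition}\label{pr:semistable}
Let $d$ be definite, and let $\ell\nmid d$ approximate $\gamma$ modulo $p^n$. Let $c\in\dZ_p$ be such that $c\,\psi\kappa(d\ell)$ is unramified at $\ell$ for every $\Gamma$-homomorphism $\psi\colon\rJ(d\ell)\to E[p^n]$. Then $c\,c_2$ annihilates every period of every eigenform modulo $p^n$ on $\cT(d)$.
\end{proposition}

\begin{proof}
Let $k$ be the maximal unramified extension of $\dQ_\ell$, put $\cY=\cY(d\ell)_{O_k}$, and let $P$ be the smooth locus of its special fibre. By proper base change and (G3), taking degrees on components identifies $\rH^2(\cY,\dZ_p(1))$ with the pairs $(u^\bullet,u^\circ)$ of $\dZ_p$-valued functions on $\cT(d)$. By purity \cite{Fuj02}, removing the nodes from the regular surface $\cY$ does not change this group, and we have the Gysin sequence
\[\rH^0(P,\dZ_p)\longrightarrow\rH^2(\cY,\dZ_p(1))\longrightarrow\rH^2(Y_k,\dZ_p(1))\longrightarrow\rH^1(P,\dZ_p).\]
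The first map is the intersection matrix. Let $\Phi\subset\rH^2(Y_k,\dZ_p(1))$ be its cokernel.

Components and nodes are defined over $\dF_{\ell^h}$. So $\varphi^h$ acts trivially on $\Phi$, and acts by $\ell^{-h}$ on $\rH^1(P,\dZ_p)$, the cohomology of a union of punctured lines. Hence $\varphi^h-\ell^{-h}$ maps all of $\rH^2(Y_k,\dZ_p(1))$ into $\Phi$.

Let $g$ be an eigenform modulo $p^n$ on $\cT(d)$, and consider the linear form
\[(u^\bullet,u^\circ)\longmapsto\sum_tg(t)\bigl(u^\bullet(t)+\epsilon u^\circ(t)\bigr).\]
On the images of $P^\bullet_t$ and $P^\circ_t$ it takes the values $(\epsilon a_\ell-\ell-1)g(t)$ and $(a_\ell-\epsilon(\ell+1))g(t)$, which vanish by \eqref{eq:raising}. So it factors through $\Phi$. Composing it with $\varphi^h-\ell^{-h}$, we obtain
\[\Lambda\colon\rH^2(Y_k,\dZ_p(1))\longrightarrow\dZ/p^n.\]
Since $g$ is an eigenform and $\varphi$ commutes with Hecke operators, $\Lambda$ vanishes on $\fa\rH^2(Y_k,\dZ_p(1))$, where $\fa$ is the ideal of \S\ref{ss:blr} for $d\ell$.

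The Galois group of $k$ is $\rI_\ell$, which has $p$-cohomological dimension $1$. So $\xi$ is bijective, and we regard $\rH^1(\rI_\ell,\rJ)$ as a submodule of $\rH^2(Y_k,\dZ_p(1))$. Let $f\in\cF_p$, and let $x\in\rL$ be the class of $C^\bullet(f)$. By \eqref{eq:evaluation} and Proposition \ref{pr:pullback}~(2),
\[\Lambda(\kappa_x)=c_0(1-\ell^{-h})(-2\ell+\epsilon b_\ell)\sum_tg(t)f(\iota t)=c_2\,\cP(g,f).\]

By Lemma \ref{le:blr}, $\rJ/\fa\rJ$ is unramified at $\ell$ and its elements are separated by the maps $\psi$. The hypothesis therefore says that $c\kappa_x$ vanishes in $\rH^1(\rI_\ell,\rJ/\fa\rJ)=\Hom(\rI_\ell,\rJ/\fa\rJ)$. The functor $\rH^1(\rI_\ell,-)$ is right exact, so $c\kappa_x\in\fa\rH^1(\rI_\ell,\rJ)$. Thus $c\,\Lambda(\kappa_x)=0$.
\end{proof}

\section{Bounds on Selmer groups}\label{s5}

We apply global duality in \S\ref{ss:key}, and deduce the two theorems in \S\ref{ss:even} and \S\ref{ss:odd}. In \S\ref{ss:good} we check that almost all primes are good.

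\subsection{A Selmer class annihilates periods}\label{ss:key}

Let $s\colon\Gamma\to\rV$ be a cocycle representing a non-zero class of $\rH^1_f(\dQ,\rV)$. Let $s_1,\dots,s_w$ be its images under the $w$ inclusions of $\rV$ in $\rV^{\oplus w}\simeq\rT\otimes\dQ_p$. The groups $\rH^1(\dQ_v,\rT)$ with $v\mid m$ are finite by Lemma \ref{le:local}~(1). So after multiplying $s$ by a power of $p$, we may and do assume that each $s_i$ has values in $\rT$, and has trivial class in these groups.

\begin{proposition}\label{pr:key}
There is a non-zero $c_3\in\dZ_p$ with the following property. Let $n\geq1$, and let $d$ be definite and such that all the $s_i$ vanish in $\rH^1(\dQ_v,\rT/p^n)$ for all $v\mid d$. Then $c_3$ annihilates every period of every eigenform modulo $p^n$ on $\cT(d)$.
\end{proposition}

\begin{proof}
Choose $\gamma$ for $s$ as in Lemma \ref{le:detect}. As $\rV/(\gamma-1)\rV$ is a line, the $s_i(\gamma)$ span a submodule of finite index $c$ in $\rT/(\gamma-1)\rT$. We show that $c_3=c\,c_2$ works.

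Given $n$ and $d$, choose $\ell\nmid d$ approximating $\gamma$ modulo $p^n$ with respect to the $s_i$. Let $\psi\colon\rJ(d\ell)\to E[p^n]$ be any $\Gamma$-homomorphism. By class field theory, the local Tate pairings satisfy
\[\sum_v\langle s_i,\psi\kappa(d\ell)\rangle_v=0.\]
All terms with $v\neq\ell$ vanish:
\begin{itemize}
\item at infinity, because $p$ is odd;
\item at $v\mid md$, because $s_i$ is locally trivial modulo $p^n$;
\item at $p$, by Lemma \ref{le:conditions}, because $\rH^1_f(\dQ_p,\rT)$ and $\rH^1_f(\dQ_p,\rT^*)$ are orthogonal \cite[Proposition 3.8]{BK90};
\item elsewhere, because both classes are unramified, by Lemmas \ref{le:local}~(2) and \ref{le:conditions}.
\end{itemize}
So $\psi\kappa(d\ell)$ is orthogonal at $\ell$ to all the $s_i$.

Evaluation at $\varphi$ identifies $\rH^1_\unr(\dQ_\ell,\rT/p^n)$ with $\rT/(p^n,\gamma-1)\rT$ and sends $s_i$ to $s_i(\gamma)$. Hence $c\,\psi\kappa(d\ell)$ is orthogonal to all of $\rH^1_\unr(\dQ_\ell,\rT/p^n)$. By local duality it is unramified, and Proposition \ref{pr:semistable} applies.
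\end{proof}

\subsection{Proof of Theorem \ref{th:even}}\label{ss:even}

We use Jacquet's conjecture for the cubic algebra $\dQ\times F$, proved in \cite[Theorem 1.1]{PSP08}. It states that if $L(1/2,\sigma\times\pi)\neq0$, then there is a quaternion algebra $B$ over $\dQ$ such that $\sigma$ and $\pi$ transfer to $B^\times$ and $(B\otimes F)^\times$, and there are vectors $g$ and $f$ in these transfers such that $gf$ has non-zero integral over the ad\`elic quotient of $B^\times$ modulo its centre. The normalization of the bad Euler factors does not matter here: no Euler factor has a zero, and those of $L(s,\sfM_{E,A})$ are finite at $s=0$ by Lemma \ref{le:local}~(1).

The algebra $B$ is split at $p$, as $\sigma_p$ is unramified. By Ichino's formula, the square of the integral is a product of local terms, and the term at an unramified place is non-zero on spherical vectors \cite[Theorem 1.1 and Lemma 2.2]{Ich08}. So we may take $g$ and $f$ spherical at $p$.

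The algebra $B$ is definite, because three discrete series of weight $2$ admit no $\GL_2(\mathbb R)$-invariant trilinear form \cite[\S9]{Pra90}. If $B\otimes F$ were ramified above a prime $v$, then both $\sigma$ and $\pi$ would be ramified at $v$, contrary to (E2). Hence we may identify $B\otimes\dA_F$ with $\Mat_2(\dA_F)$. We do so in such a way that, at $p$ and at almost all other $v$, the algebra $B\otimes\dQ_v$ is $\Mat_2(\dQ_v)$, and $g$ and $f$ are fixed by the standard maximal compact subgroups.

Take the level datum $\dB_v=B\otimes\dQ_v$, with $m$ prime to $p$ and divisible enough that $K$ fixes $f$ and $U(1)$ fixes $g$. Then $d=1$ is definite, and the integral is a positive multiple of $\sum_{t\in\cT(1)}g(t)f(\iota t)$. The two spaces of vectors of this level are cut out by rational Hecke eigenvalues, so they are spanned by $\dZ$-valued functions. By bilinearity we may take $g$ and $f$ to be $\dZ$-valued. The sum is then a non-zero integer $\cP$.

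If $\rH^1_f(\dQ,\rV)\neq0$, then Proposition \ref{pr:key} with $d=1$ gives $c_3\cP\equiv0$ modulo $p^n$ for all $n$. This is absurd.\qed

\subsection{Proof of Theorem \ref{th:odd}}\label{ss:odd}

Put $m=NM\disc F$. With $O_D$ as in \S\ref{ss:main}, choose an isomorphism of left $\widehat O_F$-modules $\widehat O_D\simeq\widehat O_F^2$, and let $\dB_v$ be the algebra of right multiplications by $D_v$. For $v\nmid m$ we have $O_{D,v}\simeq\End_{\dZ_v}(O_{F,v})$, so we may arrange that this algebra is $\Mat_2(\dQ_v)$. For the resulting level datum, $d=1$ is indefinite, and $\zeta\colon\cY(1)\to\cX$ is the morphism of \S\ref{ss:main} at full level $m$.

We first pass from ${}^p\Delta_{E,A}$ to $\kappa(1)$. Blow up points of $X$ to obtain a surface $X'$ on which the rational map to $X_0$ is a morphism. Then $\zeta$ lifts to $Y(1)\to X'$. The graph of the lift pushes forward to the graph of $\zeta$, and also to a positive multiple of $\Delta$. On $X'$, the pullback of $\rH^2_\pi(X_0)$ is contained in that of $\rH^2_\pi$, since cuspidal classes come from the compactly supported cohomology of the open surfaces. Finally, Hecke projectors commute with $\Theta$, so the $(\sigma,\pi)$-component of the Abel--Jacobi class of $\Theta\Delta$ is $c_0\cdot{}^p\Delta_{E,A}\neq0$. By functoriality of the Abel--Jacobi map, the $\sigma$-component of $\kappa(1)$ is non-zero after inverting $p$.

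The $\sigma$-part of $\rJ(1)\otimes\dQ_p$ is a sum of copies of $\rV_E$. So there is a map $\psi\colon\rJ(1)\to\rT_E$ as in Proposition \ref{pr:smooth} such that $\psi\kappa(1)$ is non-zero in
\[\rH^1(\dQ,\rT^*\otimes\dQ_p)\simeq\rH^1(\dQ,\rV)^{\oplus w}.\]
Its components lie in $\rH^1_f(\dQ,\rV)$ by Lemmas \ref{le:local}~(1) and \ref{le:conditions}. Thus the Selmer group is non-zero. Let $z$ be a cocycle representing $\psi\kappa(1)$. Lemma \ref{le:detect}, applied to a non-zero component, gives an admissible $\gamma$ with $z(\gamma)\notin(\gamma-1)(\rT^*\otimes\dQ_p)$. Let $c_1$ be the constant of Proposition \ref{pr:smooth}.

Suppose that $\dim\rH^1_f(\dQ,\rV)\geq2$. Evaluation at $\gamma$ maps this space linearly to the line $\rV/(\gamma-1)\rV$. So some non-zero Selmer class is represented by a cocycle $s$ with $s(\gamma)=0$. Scale it as in \S\ref{ss:key}, and let $c_3$ be the constant of Proposition \ref{pr:key}.

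Choose $n$ with $p^n\nmid c_1c_3$, and $\ell$ approximating $\gamma$ modulo $p^n$ with respect to $z$ and the $s_i$. Modulo $p^n$, each $s_i$ vanishes at $\varphi$ and on $\rI_\ell$, so it is trivial in $\rH^1(\dQ_\ell,\rT/p^n)$. By Proposition \ref{pr:key} with $d=\ell$, the constant $c_3$ annihilates all periods of all eigenforms modulo $p^n$ on $\cT(\ell)$. By Proposition \ref{pr:smooth}, one of these periods divides $c_1$. Hence $p^n\mid c_1c_3$, a contradiction.\qed

\subsection{Good primes}\label{ss:good}

The following twisting argument is a variant of the one in \cite[\S5.3]{Liu16}.

\begin{lem}\label{le:good}
Under (E1), all but finitely many primes are good.
\end{lem}

\begin{proof}
Condition (P2) holds for almost all $p$ by \cite[Th\'eor\`eme 2]{Ser72}. Suppose that $p$ satisfies (P1) but not (P3). For each $v\mid N$, the group $\rI_v$ acts on $E[p]$ by scalars of determinant $1$, hence by a character with values in $\{\pm1\}$. This character is invariant under the decomposition group, so it is the restriction of a Dirichlet character of $v$-power conductor and order at most $2$. Thus one of the finitely many quadratic twists $E'$ of $E$ by characters unramified at all primes outside $N$ has $E'[p]$ unramified away from $p$.

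If this happened for infinitely many $p$, a single $E'$ would occur infinitely often. By the N\'eron--Ogg--Shafarevich criterion it would have good reduction everywhere. By a theorem of Tate, there is no such elliptic curve over $\dQ$.
\end{proof}

\end{document}
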